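# Communicating Correlated Sources over a MAC: A Logarithmic Approximation of the Optimal Rate and the Exact Limit of Computability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two correlated memoryless sources without a common part are to be recovered losslessly at the output of a two-user multiple access channel (MAC). Let $R^*$ be the optimal number of source letters per channel use, and let $R_{\rm sep}$ be the rate of source-channel separation. We give an outer bound $\bar R$, computable to any precision, and prove that for every such source and channel
$$\frac{\bar R}{1+\ln(\bar R/R_{\rm sep})}\le R^*\le \bar R .$$
The denominator is at most $1+\ln q$, where $q$ is the size of the smaller input alphabet. The lower bound comes from a code whose channel inputs read overlapping random groups of source letters.

We then prove that no computable formula has a better guarantee. For rational $g_1>g_0\ge1$, an algorithm can distinguish $R^*\ge g_1R_{\rm sep}$ from $R^*\le g_0R_{\rm sep}$ if and only if $g_0<g_1/(1+\ln g_1)$. In particular, $R^*$ cannot be computed to within any constant factor.

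## I. Introduction

Shannon's theory reduces the transmission of one source over one channel to a finite calculation. The corresponding problem for two correlated sources and a MAC has resisted such a reduction since the work of Cover, El Gamal and Salehi (CES) [2]. We ask how closely a finite calculation can locate the optimal rate, and we determine the answer.

The difficulty is that the encoders can use the source correlation to coordinate their inputs. In the CES scheme, absent a common part, this is done one source letter at a time. Dueck [3] showed that reading several letters together can be strictly better. Padakandla [1] developed this observation into a general method, with an inner code of fixed block-length and a long outer code, whose performance can still be evaluated. These results enlarge the known region, but they do not say how far it lies from the optimum.

We prove two results.

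1. **Approximation (Theorem 2).** A computable outer bound $\bar R$ is achievable up to the factor $1+\ln g$, where $g=\bar R/R_{\rm sep}$. Thus, whenever the best code is $g$ times faster than separation, a specific random construction is at least $g/(1+\ln g)$ times faster.
2. **Threshold (Theorem 3).** For every value of the gain, the curve $g\mapsto g/(1+\ln g)$ is the boundary between what can and cannot be decided by an algorithm. Undecidability already holds for deterministic MACs.

Our code keeps the two layers of [1], but its inner layer reads overlapping groups of letters instead of disjoint sub-blocks. Each channel use removes a fixed proportion of the receiver's remaining uncertainty, and separation finishes the task. The logarithm arises as it does in greedy covering [11]. For the threshold we adapt the architecture of Feige's set cover reduction [12]. The theorem of Bowen, Chapman and Vidick [17] takes the place of the PCP theorem, and a source supported on a sparse random graph forces every code to behave like a covering.

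Section II contains preliminaries and Section III proves the approximation theorem. Sections IV and V prove the threshold in two steps. Supporting proofs are in the appendices.

We end this section with related work. Outer bounds with many source letters and one channel letter are due to Kang and Ulukus [5]. Auxiliary side information was used in the converses of Lapidoth and Wigger [6] and of Güler, Gündüz and Yener [7]. Our bound combines these ideas. Sparse generator codes for correlated sources appear in [8]. We also use the pinning argument of [9], [10], the smoothing argument of Mossel [15], and a discrete analogue of the random projection of Ghazi, Kamath and Raghavendra [14].

Barman and Fawzi [13] found the polynomial-time approximation threshold for one-shot point-to-point coding, and Leditzky et al. [21] embedded nonlocal games in MACs. Undecidability is known for network coding [22], and recent preprints address the uncomputability of Gaussian network capacity [23] and quantum capacity [24]. We know of no earlier approximation threshold for the CES problem.

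## II. Preliminaries

### A. Notation

All alphabets are finite, $[k]=\{1,\dots,k\}$, and $\log$ has base 2. We write $S=(S_1,S_2)$, $X=(X_1,X_2)$ and $\mathcal S=\mathcal S_1\times\mathcal S_2$. The $t$-th source letter is $S(t)=(S_1(t),S_2(t))$.

To treat three constraints at once, let $S_0$ and $X_0$ be constants. For $j\in\{0,1,2\}$ and a joint input pmf $\nu$, put
$$h_j=H(S|S_j),\qquad \Lambda_j(\nu)=I(X;Y|X_j).$$
Each $\Lambda_j$ is nonnegative, continuous and concave.

### B. Problem Statement

The source is memoryless with pmf $P$, and the MAC is memoryless with law $W(y|x_1,x_2)$. Encoder $j$ observes $S_j^k$, and the receiver must recover $S^k$.

**Definition 1.** A rate $R$ is *achievable* if there are codes with $k$ source letters and $\lfloor k/R\rfloor$ channel uses whose block error probability tends to zero as $k\to\infty$. The supremum of achievable rates is $R^*$.

Transmissibility in the sense of [1] is achievability of $R=1$. As in [1], we assume that the sources have no common part. Equivalently, their maximal correlation $\rho$ is less than 1 [16]. We also assume that neither source is constant and that each input affects the output. Then all $h_j$ are positive. The least positive value of $P$ is $p_{\min}$, and source symbols of probability zero are discarded. In statements about algorithms, $P$ and $W$ have rational entries.

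### C. Known Coding Techniques

Slepian–Wolf coding followed by MAC coding achieves
$$R_{\rm sep}=\max_{p(q)p(x_1|q)p(x_2|q)}\ \min_j\ \frac{I(X;Y|X_j,Q)}{h_j}.$$
This number is positive. It is computable, since $|Q|\le4$ suffices.

**Theorem 1** (CES [2]; see [4, Thm. 14.1]). *Rate 1 is achievable if, for some $p(q)p(x_1|s_1,q)p(x_2|s_2,q)$,*
$$h_j<I(X;Y|S_j,X_j,Q),\qquad j=0,1,2.$$

### D. Tools: Maximal Correlation and Nonlocal Games

**Fact 1** ([16], [15]). Let $(A_t,B_t)$ be i.i.d. pairs with maximal correlation $\rho$. A function $f(A^k)$ has an orthogonal (Hoeffding) decomposition $\sum_{I\subseteq[k]}f_I$, where $f_I$ depends on the coordinates in $I$ and has mean zero in each of them. The function $\mathbb E[f_I|B^k]$ is a component with the same index $I$, and its norm is at most $\rho^{|I|}\|f_I\|_2$. In particular, events $\mathcal A$ of $A^k$ and $\mathcal B$ of $B^k$ satisfy
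$$\Pr(\mathcal A\cap\mathcal B)\le\Pr(\mathcal A)\Pr(\mathcal B)+\rho\sqrt{\Pr(\mathcal A)\Pr(\mathcal B)}.\tag{1}$$

The remaining facts are used only in Appendix B. A *PVM* is a family of orthogonal projections summing to the identity. A *tracial strategy* for a two-player game assigns to each question $v$ a PVM $(P^v_a)$ on some $\mathbb C^d$. It answers the questions $(u,v)$ by $(a,b)$ with probability $\operatorname{tr}(P^u_aP^v_b)/d$. The *entangled value* $\operatorname{val}$ is the supremum of the winning probability over local measurements on a shared finite-dimensional state.

**Fact 2** (Bowen, Chapman and Vidick [17, Thm. 1.1]). From a Turing machine $\mathcal M$ one can compute a game with question set $\mathcal V$, a question distribution with support $E\subseteq\mathcal V^2$, and answers in $\{0,1\}^{\ell_0}$ (after padding). The game rejects unequal answers to equal questions, and has the following properties.

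- If $\mathcal M$ halts, there are a finite set $\Omega$ and symmetric signed permutation matrices $U_{v,i}$ on $\mathbb R^\Omega$, for $v\in\mathcal V$ and $i\in[\ell_0]$. They commute whenever their questions are equal or form a pair in $E$. The tracial strategy $P^v_a=\prod_i\frac12(I+(-1)^{a_i}U_{v,i})$ wins with probability 1.
- If $\mathcal M$ does not halt, every tracial strategy wins with probability at most $1/2$.

**Fact 3** (Vidick [18, Sec. 3], with uniform questions). There are universal $C_1,c_1>0$ with the following property. Suppose an entangled strategy gives unequal answers with probability at most $\beta$ on every pair $(v,v)$. Then some mixture of tracial strategies has, on every question pair, an answer distribution within $C_1|\mathcal V|^2\beta^{c_1}$ of the given one in $\ell_1$.

**Fact 4** (Dinur, Steurer and Vidick [19, Thm. 1]). In a *projection game*, the questions and the second player's answer leave at most one winning answer for the first player. There are universal $C_2,c_2>0$ such that the $r$-fold parallel repetition of any projection game $\mathfrak G$ has entangled value at most $(1-C_2(1-\operatorname{val}\mathfrak G)^{c_2})^{r/2}$.

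## III. Overlapping Codes over an Arbitrary MAC

A *kernel* $\gamma$ of degree $m\ge0$ consists of a variable $Q$, independent of the sources, and two conditional pmfs $p(x_1|s_1^m,q)$ and $p(x_2|s_2^m,q)$. It generates one pair of channel inputs from $m$ source letters.

A *genie* is a variable $V$ produced from $S$ by a test channel, which is applied independently to every letter. It has *class $j$* if it determines $S_j$. Put
$$J_j(\gamma,V)=I(X;Y|X_j,V^m,Q)=\mathbb E\,\Lambda_j(\text{law of }X\text{ given }V^m,Q).$$

**Definition 2.** A rate $R$ is *feasible* if there is a kernel $\gamma$ such that
$$R\,H(S|V)\le J_j(\gamma,V)\quad\text{for }j=0,1,2\text{ and every genie }V\text{ of class }j.\tag{2}$$
The supremum of feasible rates is $\bar R$.

**Theorem 2.** *Let $g=\bar R/R_{\rm sep}$. Then $1\le g\le\min(|\mathcal X_1|,|\mathcal X_2|)$ and*
$$\frac{\bar R}{1+\ln g}\le R^*\le\bar R.$$
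*There is an algorithm that computes $\bar R$ to any requested precision.*

*Remark 1.* With $m=R=1$ and $V=S_j$, the inequalities (2) are the non-strict CES conditions. Kernels of degree zero give exactly $R_{\rm sep}$. Definition 2 places no bound on $m$, so the computability of $\bar R$ requires proof.

*Outline of the coding scheme.* Each channel use applies $\gamma$ to $m$ addresses chosen at random among $k$ source letters. After about $(k/R)\ln g$ uses, the encoders switch to separation. This block is one super-letter for an outer CES code.

*Outline of the analysis.* Whatever the receiver has learned so far acts, on $m$ random letters, like a memoryless genie. By (2), the next use therefore removes a fraction $R/k$ of the remaining entropy.

**Lemma 1.** *Suppose a kernel satisfies (2) with $\epsilon$ added to each right side. If $\lambda=\epsilon/(R_{\rm sep}\min_jh_j)\le1$, then $(1-\lambda)R$ is feasible.*

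*Proof.* Use $Q$ to select an optimal degree-zero kernel with probability $\lambda$. The new value of $J_j$ is at least $(1-\lambda)(RH(S|V)-\epsilon)+\lambda R_{\rm sep}h_j$. ∎

**Lemma 2.** *Let $\gamma$ satisfy (2). Let $D$ be jointly distributed with $S^k$ and determine $S_j^k$. Apply $\gamma$, with fresh $Q$, to the letters at fresh independent uniform addresses $T_1,\dots,T_m\in[k]$. Then*
$$I(X;Y|X_j,D,T^m,Q)\ge\frac Rk H(S^k|D)-\delta_k,$$
*where $\delta_k\to0$ and $\delta_k$ does not depend on $D$.*

*Proof.* Let $D_l$ consist of $D$, of $l$ further uniform addresses, and of the letters at those addresses. The numbers
$$b_l=\frac1k\sum_tH(S(t)|D_l)$$
are nonincreasing and lie in $[0,\log|\mathcal S|]$. Hence some $l\le m\lceil\sqrt k\rceil$ satisfies $b_l-b_{l+m}\le k^{-1/2}\log|\mathcal S|$. Fix this $l$, and let $\pi_t$ be the law of $S(t)$ given $D_l$.

By the chain rule, the expected divergence of the law of $(S(T_i))_{i\le m}$ given $(D_l,T^m)$ from $\bigotimes_i\pi_{T_i}$ equals
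$$\sum_{i=0}^{m-1}(b_l-b_{l+i})\le mk^{-1/2}\log|\mathcal S|.$$
Let $\Psi(\pi_{T_1},\dots,\pi_{T_m})$ be the value of $I(X;Y|X_j,Q)$ when the $m$ letters are independent with these laws. By concavity, replacing $D$ by $D_l$ can only lower the mutual information in the lemma. By Pinsker's inequality and the uniform continuity of $\Lambda_j$, that mutual information is therefore at least $\mathbb E\Psi-o(1)$.

The pmf $\bar\pi=\frac1k\sum_t\pi_t$ is the conditional mean of the type of $S^k$, so $\mathbb E\|\bar\pi-P\|_1\le\sqrt{|\mathcal S|/k}$. Fix a value of $D_l$ and put $\eta=\min(1,\|\bar\pi-P\|_1/p_{\min})$. Then $P\ge(1-\eta)\bar\pi$. Define a genie with values in $[k]\sqcup\mathcal S$ by
$$\Pr(V=t,S=s)=\frac{(1-\eta)\pi_t(s)}k,\qquad \Pr(V=s,S=s)=P(s)-(1-\eta)\bar\pi(s).$$
It has class $j$, because $D_l$ determines $S_j^k$. Thus (2) gives
$$R(1-\eta)\frac1k\sum_tH(\pi_t)\le \mathbb E_{T^m}\Psi+m\eta\log|\mathcal Y|.$$
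Averaging over $D_l$ yields $\mathbb E\Psi\ge Rb_l-o(1)$. Finally,
$$kb_l\ge H(S^k|D_l)\ge H(S^k|D)-l\log|\mathcal S|.\qquad∎$$

*Proof of Theorem 2.*

*Range of $g$.* Remark 1 gives $g\ge1$. Let $\gamma$ satisfy (2), and let $\nu$ be its unconditional input pmf. Taking $V=S_j$ and using concavity gives $Rh_j\le\Lambda_j(\nu)$. Let $\nu'$ be the product of the first marginal of $\nu$ and the uniform pmf on $\mathcal X_2$. Since $\nu'\ge\nu/|\mathcal X_2|$, concavity and nonnegativity give $\Lambda_j(\nu')\ge\Lambda_j(\nu)/|\mathcal X_2|$. Hence $R\le|\mathcal X_2|R_{\rm sep}$. The same argument applies to $\mathcal X_1$.

*Converse.* Take a code with $n\le k/R$ channel uses and vanishing error. Define a kernel of degree $k$ by letting $Q$ be a uniform time index. For every genie, Fano's inequality gives
$$kH(S|V)\le I(S^k;Y^n|V^k)+o(k)\le\sum_{i=1}^nI(X(i);Y(i)|V^k)+o(k),$$
uniformly in $V$. If $V$ has class $j$, then $V^k$ determines $X_j(i)$, so the sum equals $nJ_j$. Lemma 1 now gives $R\le\bar R$.

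*Coding scheme.* Fix a feasible $R\ge R_{\rm sep}$, a kernel $\gamma$ for it, and $\epsilon>0$. Put $\tau=\ln(R/R_{\rm sep})$. In each of the first $n_1=\lceil\tau k/R\rceil$ uses, apply $\gamma$ to fresh random addresses. In each of the next $n_2=\lceil(e^{-\tau}+\epsilon)k/R_{\rm sep}\rceil$ uses, apply an optimal degree-zero kernel. Let $\Gamma^i$ list the addresses and the values of $Q$ in the first $i$ uses.

*Analysis.* Fix $j$ and write
$$I_i=I(X^i;Y^i|S_j^k,X_j^i,\Gamma^i),\qquad D^{(i)}=(Y^i,S_j^k,X_j^i,\Gamma^i).$$
Given $(S_j^k,\Gamma^i)$, the inputs $X_j^i$ are independent of $S^k$. Hence $H(S^k|D^{(i)})\ge kh_j-I_i$.

The next addresses, the next $Q$ and $X_j(i+1)$ are independent of $Y^i$ given $(S_j^k,X_j^i,\Gamma^i)$. For $i<n_1$, the chain rule therefore identifies $I_{i+1}-I_i$ with the mutual information in Lemma 2 for $D=D^{(i)}$. Thus $u_i=h_j-I_i/k$ satisfies
$$u_{i+1}\le(1-R/k)u_i+\delta_k/k,$$
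and so $u_{n_1}\le h_je^{-\tau}+\delta_k/R$.

Each of the last $n_2$ uses adds at least $R_{\rm sep}h_j$ to $I_i$. For large $k$ we obtain $I_{n_1+n_2}>kh_j$ for all three values of $j$. Apply Theorem 1 to the source $P^{k}$ and the channel $W^{n_1+n_2}$, with time-sharing variable $\Gamma^{n_1+n_2}$. It gives $R^*\ge k/(n_1+n_2)$. Letting $k\to\infty$ and $\epsilon\to0$,
$$\frac1{R^*}\le\frac\tau R+\frac{e^{-\tau}}{R_{\rm sep}}=\frac{1+\ln(R/R_{\rm sep})}R .$$
Now let $R\to\bar R$. Computability is proved in Appendix A. ∎

## IV. The Threshold, Step 1: A Covering Problem

**Theorem 3.** *Let $g_1>g_0\ge1$ be rational. Consider the problem of deciding, given $(P,W)$, whether $R^*\ge g_1R_{\rm sep}$ or $R^*\le g_0R_{\rm sep}$, under the promise that one of these holds.*

1. *If $g_0<g_1/(1+\ln g_1)$, the problem is decidable.*
2. *If $g_0>g_1/(1+\ln g_1)$, the problem is undecidable, even for deterministic MACs.*

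Equality cannot occur, because $\ln g_1$ is irrational.

**Corollary 1.** *There is no constant $K$ for which an algorithm always outputs a number $\hat R$ with $\hat R/K\le R^*\le\hat R$. In particular, every computable inner or outer bound misses $R^*$ by arbitrarily large factors.*

*Proof.* Choose $g_1$ with $1+\ln g_1>K\ge1$. Then choose $g_0$ strictly between $g_1/(1+\ln g_1)$ and $g_1/K$, and apply part 2. ∎

*Proof of Theorem 3, part 1.* The function $g/(1+\ln g)$ is continuous and strictly increasing on $[1,\infty)$. Choose a rational $g'\in(1,g_1)$ at which it exceeds $g_0$. By Theorem 2, the first case implies $\bar R/R_{\rm sep}\ge g_1$, and the second implies $\bar R/R_{\rm sep}<g'$. This ratio is computable. ∎

*Outline of part 2.* One channel use will hold $s$ source letters and reveal some of them. The selection depends on keys carried by the letters, which neither encoder knows. If a given machine halts, the letters can be arranged so that each is revealed exactly once. Otherwise, in every arrangement, the selections of a letter are almost independent. A budget of $\tau$ selections per letter then misses a fraction $e^{-\tau}$ of the letters.

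This section constructs the selection rule, starting from the following lemma. Its proof is in Appendix B.

**Lemma 3.** *From $\mathcal M$ and a rational $\delta>0$ one can compute an integer $s$, finite sets $\mathcal C,\mathcal E,A$ and $(B_e)_{e\in\mathcal E}$, a rational pmf $\mu$ on $\mathcal C\times\mathcal E$ with uniform $\mathcal E$-marginal, and maps $\pi_{ce}:B_e\to A$ for $\mu(c,e)>0$, with the following properties.*

*(a) If $\mathcal M$ halts, there are real PVMs $(P^e_b)$ and $(P^c_a)$ on some $\mathbb R^k$ with $\sum_{b:\pi_{ce}(b)=a}P^e_b=P^c_a$ whenever $\mu(c,e)>0$. For each $e$, the matrices $P^e_b$ have entries in $s^{-1}\mathbb Z$ and are block diagonal for a common partition of $[k]$ into $s$-element sets.*

*(b) If $\mathcal M$ does not halt, then for all $k$ and all real $k\times k$ matrices $M^e_b\succeq0$ with $\sum_bM^e_b\preceq I$,*
$$\mathbb E_{c\sim\mu}\sum_a\operatorname{tr}\Big[\Big(\sum_e\mu(e|c)\sum_{b:\pi_{ce}(b)=a}M^e_b\Big)^2\Big]\le\delta k.$$

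*Types.* A type $\theta$ consists of a question $e\in\mathcal E$ and a real PVM $(P_b)_{b\in B_e}$ on $\mathbb R^s$ with entries in $s^{-1}\mathbb Z$. The set $\Theta$ of types is finite. For $\mu(c,e)>0$ and *slots* $u,v\in[s]$, put
$$P^{\theta,c}_a=\sum_{b:\pi_{ce}(b)=a}P_b,\qquad w^{\theta,c}(u,v)=\big(P_a^{\theta,c}[u,v]\big)_{a\in A}.$$
Let $\mathcal W$ be the finite set of nonzero vectors that arise in this way.

*Keys.* Fix an integer $p$. A key is a triple $(c,\psi,\xi)$, with the following law $\lambda$.

- The question $c$ has law $\mu$.
- Given $c$, the map $\psi:\mathbb Z_p\to\mathcal E$ has independent values of law $\mu(\cdot|c)$.
- Independently, the map $\xi:\mathcal W\to\mathbb Z_p$ is uniform. We set $\xi(0)=0$.

Let $\mathcal K$ be the support of $\lambda$.

*Selection.* Take a type $\theta$ with question $e$, and a key $(c_v,\psi_v,\xi_v)$ in each slot $v$. Slot $u$ is *selected* if $\mu(c_u,e)>0$ and $\psi_u(\varphi_u)=e$. Here the *fingerprint* of $u$ is
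$$\varphi_u=\sum_{v\in[s]}\xi_v\big(w^{\theta,c_u}(u,v)\big)\in\mathbb Z_p.\tag{3}$$

*Wirings.* A *placement* consists of a type, an assignment of distinct letters in $[k]$ to some slots (the *live* slots), and a fixed key in every other (*dead*) slot. A *wiring* is a list of placements. Every letter has a key, and a live slot uses the key of its letter. A letter is *covered* if it occupies a selected live slot. Put $\alpha=s/|\mathcal E|$.

**Lemma 4.** *Given $\mathcal M$ and rationals $g>1$ and $\epsilon\in(0,1)$, one can compute $\delta$ and $p$ for which the following hold.*

*(a) If $\mathcal M$ halts, then for some $k$ there is a wiring with $k/\alpha$ placements and no dead slots that covers every letter, whatever the keys.*

*(b) Suppose $\mathcal M$ does not halt, and the letters have independent keys of law $\lambda$. Then every wiring with $\tau k/\alpha$ placements, $\tau\le g$, leaves an expected fraction at least $e^{-\tau}-\epsilon$ of the letters uncovered.*

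*Proof.* (a) Use one placement for every $e$ and every block of its partition in Lemma 3(a). Let letter $t$ have key $(c,\psi,\xi)$. For every $e$ with $\mu(c,e)>0$, exactly one placement with question $e$ contains $t$. In all of these, the fingerprint of $t$ equals $\sum_{t'}\xi_{t'}((P^c_a[t,t'])_a)$. Hence $\psi$ selects exactly one of them.

(b) Let placement $i$ have type $\theta_i$ and question $e_i$. An *incidence at $t$* is a pair $(i,u)$ such that $u$ is a live slot of placement $i$ holding $t$. There are at most $\tau|\mathcal E|k$ incidences in all.

Fix $t$, condition on the question $c$ in its key, and ignore incidences with $\mu(c,e_i)=0$. The *row* of $(i,u)$ is the map $[k]\to\mathbb R^A$ that sends the letter in each live slot $v$ to $w^{\theta_i,c}(u,v)$, and sends all other letters to 0. Group the incidences at $t$ into classes $\mathcal Q$ of equal rows $r_{\mathcal Q}$, and put
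$$m(t,c)=\max_{\mathcal Q}\ \mu\big(\{e_i:(i,u)\in\mathcal Q\}\,\big|\,c\big),$$
with $m(t,c)=0$ if there are no incidences. Write $\langle\cdot\rangle$ for the average over uniform $t$ and $c\sim\mu$.

*Small classes imply poor coverage.* By (3), incidences in different classes have equal fingerprints with probability $1/p$. If $t$ has $d_t$ incidences, some such collision occurs with probability at most $\min(1,d_t^2/p)\le d_t/\sqrt p$.

Suppose there is no collision. Let $m_z$ be the $\mu(\cdot|c)$-measure of the set of questions whose incidences at $t$ have fingerprint $z$. The values of $\psi$ are independent, so $t$ is uncovered with probability $\prod_z(1-m_z)$. With $\Sigma_0=\sum_zm_z$, telescoping gives
$$e^{-\Sigma_0}-\prod_z(1-m_z)\le\sum_z\tfrac12m_z^2e^{m_z-\Sigma_0}\le\max_zm_z\le m(t,c).$$
Also $\Sigma_0\le\sum_{(i,u)\text{ at }t}\mu(e_i|c)$, and this sum has average at most $\tau$. By Jensen's inequality, the expected uncovered fraction is at least
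$$e^{-\tau}-\langle m\rangle-g|\mathcal E|/\sqrt p.\tag{4}$$

*Discarding two kinds of incidence.* Take an integer $\ell$ and a number $\eta>0$. Call $t$ *overloaded for $e$* if it has more than $\ell$ incidences with question $e$. At most a fraction $g/\ell$ of the pairs $(t,e)$ are overloaded. Let $O_i$ be the set of live slots of placement $i$ whose letters are not overloaded for $e_i$, and let $L_i$ be the set of those letters.

For $u\in O_i$ put $\omega_{iu}=\sum_{v\in O_i}|w^{\theta_i,c}(u,v)|^2$. Call $u$ *thin* if $\omega_{iu}<\eta$. The matrix
$$K[u,v]=|w^{\theta_i,c}(u,v)|^2=\sum_aP_a^{\theta_i,c}[u,v]^2$$
has row sums 1, and it is positive semidefinite by the Schur product theorem. The set $U$ of thin slots therefore satisfies
$$|U|^2/s\le\mathbf 1_U^{\mathsf T}K\mathbf 1_U\le\eta|U|.$$
So for each $c$, a placement has at most $\eta s$ thin slots.

Put $\sigma_{\mathcal Q}=\sum_{(i,u)\in\mathcal Q,\,u\in O_i}\mu(e_i|c)\,\omega_{iu}$. Splitting each class into overloaded, thin and remaining incidences gives
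$$\langle m\rangle\le\frac g\ell+\eta g+\frac1\eta\Big\langle\sum_{\mathcal Q}\sigma_{\mathcal Q}^2\Big\rangle^{1/2}.\tag{5}$$

*A matrix inequality.* Let $M,M'\succeq0$ satisfy $M\Pi=M'\Pi$ for an orthogonal projection $\Pi$. Then
$$\operatorname{tr}(MM')\ge\|M\Pi\|_F^2.\tag{6}$$
Indeed, put $Z=M\Pi(\Pi M\Pi)^+\Pi M$, where $^+$ is the pseudoinverse. This equals $M^{1/2}\Pi'M^{1/2}$, where $\Pi'$ projects onto the range of $M^{1/2}\Pi$. Thus $0\preceq Z\preceq M$ and $Z\Pi=M\Pi$. Since $Z$ depends only on $M\Pi$, also $Z\preceq M'$. Hence $\operatorname{tr}(MM')\ge\operatorname{tr}Z^2\ge\|Z\Pi\|_F^2$.

*Large classes would win the game.* Restrict each projection of $\theta_i$ to the rows and columns in $O_i$. Regard the result as a $k\times k$ matrix $M^i_b$ supported on $L_i$, and put $M_a^{i,c}=\sum_{b:\pi_{ce_i}(b)=a}M^i_b$. The matrices $M^e_b=\ell^{-1}\sum_{i:e_i=e}M^i_b$ meet the hypothesis of Lemma 3(b), so
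$$\mathbb E_c\sum_{i,i'}\mu(e_i|c)\mu(e_{i'}|c)\sum_a\operatorname{tr}\big(M_a^{i,c}M_a^{i',c}\big)\le\delta\ell^2k.\tag{7}$$

Each trace involves only the principal submatrices on $L_i\cap L_{i'}$. These have equal columns at every letter where the two incidences lie in the same class. By (6), the sum inside the expectation is at least
$$\sum_t\sum_{\mathcal Q\text{ at }t}\sum_{t'}|r_{\mathcal Q}(t')|^2\Big(\sum_{(i,u)\in\mathcal Q:\ t,t'\in L_i}\mu(e_i|c)\Big)^2\ \ge\ \sum_t\sum_{\mathcal Q\text{ at }t}\sigma_{\mathcal Q}^2 .$$
The last step is Cauchy–Schwarz, using $\sum_{t'}|r_{\mathcal Q}(t')|^2\le1$. The final term of (5) is therefore at most $\ell\sqrt\delta/\eta$.

Choose $\ell$ and $\eta$, then $\delta$, and finally $p$, so that each of the four error terms in (4) and (5) is at most $\epsilon/4$. ∎

## V. The Threshold, Step 2: A Source and a MAC

Fix $\mathcal M$, $g$, $\epsilon$ and the objects of Lemma 4. We introduce a large integer $N$ and put $\Delta=\lceil\log N\rceil^2$. In this section and in Appendices C and D, asymptotic notation refers to $N\to\infty$. The estimates on codes are explicit in the parameters already fixed, and uniform in $k$ and in the code.

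### A. The Source

**Lemma 5.** *There is a universal integer $C$ such that, for all large $N$, there is a bipartite graph $\mathcal G\subseteq[N]\times[N]$, with a key in $\mathcal K$ on each edge, that has the properties below. Here $\mathsf A$ is its biadjacency matrix, $\mathsf A_\kappa$ is that of the edges with key $\kappa$, and $\mathsf J$ is the all-ones matrix.*

- **(G1)** *All degrees lie in $[\Delta/2,2\Delta]$.*
- **(G2)** *$\|\mathsf A-(\Delta/N)\mathsf J\|\le C\sqrt\Delta$, and $\|\mathsf A_\kappa-\lambda(\kappa)\mathsf A\|\le C\sqrt\Delta$ for every $\kappa$.*
- **(G3)** *Any $v\le2\Delta^3$ vertices span at most $3v/2$ edges.*
- **(G4)** *Let $\sigma_1,\sigma_2$ be partial maps $[N]\to[N]$, one of which has all fibres of size at most $N/\Delta^2$. At most $3N\Delta^{3/4}$ edges $(x,y)$ satisfy $(\sigma_1x,\sigma_2y)\in\mathcal G\setminus\{(x,y)\}$.*

The proof is in Appendix C. Our source letter is a uniform edge of $\mathcal G$, and its key is the key on that edge. Marginal probabilities lie in $[1/(4N),4/N]$. Moreover,
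$$h_0=\log|\mathcal G|=(1+o(1))\log N,\qquad h_1,h_2\le\log2\Delta,\qquad\rho\le2C/\sqrt\Delta .$$
The last bound holds because $\rho$ is the second singular value of the degree-normalized version of $\mathsf A$.

**Lemma 6.** *Let $\mathcal A$ be an event of $S_1^k$ and $\mathcal B$ an event of $S_2^k$. For distinct letters $t_1,\dots,t_r$ and any keys $\kappa_1,\dots,\kappa_r$,*
$$\Big|\Pr(\mathcal A,\mathcal B,\ t_i\text{ has key }\kappa_i\ \forall i)-\Pr(\mathcal A,\mathcal B)\prod_i\lambda(\kappa_i)\Big|\le\frac{2Cr}{\sqrt\Delta}.$$

*Proof.* The first probability is a bilinear form in two vectors of norm at most 1. Its matrix is a tensor product of the degree-normalized matrices $\mathsf A_{\kappa_i}$ and $\mathsf A$, all of which are contractions. Replace each $\mathsf A_{\kappa_i}$ by $\lambda(\kappa_i)\mathsf A$ in turn. By (G1) and (G2), each replacement costs at most $2C/\sqrt\Delta$. ∎

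The next lemma says that the encoders can produce an edge only by fixing one endpoint or by copying a source letter. Its proof is in Appendix D.

**Lemma 7.** *For every $\epsilon'>0$ one can compute $\zeta>0$ such that the following holds for large $N$. Let $f_1=f_1(S_1^k)$ and $f_2=f_2(S_2^k)$ take values in $[N]$. There are sets $H_1,H_2\subseteq[N]$ and $T\subseteq[k]$, each of size at most $4/\zeta$, such that outside an event of probability at most $\epsilon'$, the relation $(f_1,f_2)\in\mathcal G$ implies one of the following:*

- *$f_1\in H_1$ or $f_2\in H_2$;*
- *exactly one $t\in T$ satisfies $f_1=S_1(t)$, and for this $t$ also $f_2=S_2(t)$.*

### B. The Channel

Put $N_0=\lfloor N^{\alpha/g}\rfloor$. Encoder 1 inputs a *mode* in $\Theta\sqcup\{1,2\}$, a vector $x\in[N]^s$, and a symbol $z_1\in[N_0]$. Encoder 2 inputs $y\in[N]^s$ and $z_2\in[N_0]$. The output consists of the mode and the following data.

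- In mode $j\in\{1,2\}$, it contains $z_j$.
- In mode $\theta$, suppose that the $x_u$ are distinct and that every $(x_u,y_u)$ is an edge. The channel applies rule (3) to the keys of these edges. It outputs the selected slots and their edges.
- In all other cases, it contains an erasure.

This MAC is deterministic, and the assumptions of Section II-B hold for large $N$.

### C. Proof of Theorem 3, Part 2

*The separation rate.* Sharing time equally between modes 1 and 2 gives $R_{\rm sep}\ge(\log N_0)/h_0$ for large $N$.

Conversely, let the inputs be independent, and let $x_u$ and $y_u$ have pmfs $p_1$ and $p_2$. Let $Z_u$ equal $(x_u,y_u)$ when this is an edge, and a blank otherwise. Separating the terms with $p_1(x)\ge\Delta^{-2}$ from the others gives
$$\sum_{(x,y)\in\mathcal G}p_1(x)p_2(y)\log\frac1{p_1(x)}\le2\log\Delta+2\Delta\cdot\frac{2\log\Delta}{\Delta^2}.$$
The same bound holds with $p_2$ in the logarithm, so $H(Z_u)=O(\log\Delta)$. The output is determined by the mode, one symbol in $[N_0]$, and the $Z_u$. Hence $H(Y)\le\log N_0+O(\log\Delta)$, and
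$$R_{\rm sep}=\alpha/g+o(1).\tag{8}$$

*The halting case.* Use the wiring of Lemma 4(a), with $n=k/\alpha$ channel uses. Encoder $j$ puts $S_j(t)$ in every slot that holds $t$.

A use is erased only if two of its letters have equal first components, which has probability at most $4s^2/N$. Each erasure hides at most $s$ letters. Therefore $H(S^k|Y^n)\le4ns^3h_0/N$.

Treat the block as a super-letter, and apply Slepian–Wolf coding with side information $Y^n$ through modes 1 and 2. This takes $o(1)\,n$ further uses per block. Thus
$$R^*\ge\alpha-o(1).\tag{9}$$

*The non-halting case.* Consider any code with $k$ letters and $n$ uses, and put $\tau=\alpha n/k$. We seek a lower bound on $\tau$ close to $1+\ln g$, so we may assume $\tau\le g$.

Apply Lemma 7, with $\epsilon'=\epsilon\alpha/s^2$, to the pair of encoding functions for each slot of each use. Every slot then has its own sets $H_1,H_2,T$. Call a use *exceptional* if the exceptional event of one of its slots occurs.

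For each use, define a *summary* for each encoder.

- The first summary records the mode. For each slot, it records $x_u$ if $x_u\in H_1$, the set of $t\in T$ with $x_u=S_1(t)$, and the keys of all edges from $x_u$ to $H_2$.
- The second summary records, for each slot, $y_u$ if $y_u\in H_2$, and the keys of all edges from $H_1$ to $y_u$.

Each summary is a function of one encoder's source. Its number of possible values is bounded independently of $N$, $k$ and the code.

For a use with mode in $\Theta$, the two summaries define a placement. A slot with $x_u\in H_1$ or $y_u\in H_2$ is dead, and its key is read from the summaries. Any other slot is live and holds the unique letter named by the first summary. If this prescription fails or repeats a letter, make all slots dead, with a default key. For a use that is neither exceptional nor erased, the prescription succeeds and reproduces the keys seen by the channel.

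The summaries thus define a random wiring. Write its number of placements as $\tau'k/\alpha$, where $\tau'\le\tau$. Let $\mathcal U$ be the set of letters it covers under their true keys. We claim that
$$\mathbb E|\mathcal U|/k\le1-\mathbb Ee^{-\tau'}+2\epsilon+o(1).\tag{10}$$

On average, a letter belongs to at most $4g|\mathcal E|/\zeta$ of the lists $T$. All but a fraction $\epsilon$ of the letters therefore belong to at most $4g|\mathcal E|/(\zeta\epsilon)$ lists. Whether such a letter is covered depends on a bounded number of summaries, and on the keys of a fixed, bounded set of letters. By Lemma 6, its covering probability changes by $o(1)$ if the letters receive fresh i.i.d. keys of law $\lambda$, independent of the sources. For these fresh keys, condition on all summaries and apply Lemma 4(b). This proves (10).

We now bound $H(Y^n)$. First describe the summaries, the keys of all letters, and which uses are exceptional or erased. This takes $O(k)$ bits, and it determines $\mathcal U$ and $\tau'$. The output is then determined by four further items.

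1. The symbols sent in modes 1 and 2 cost at most $kh_0(\tau-\tau')/g$ bits.
2. The outputs of exceptional uses cost, in expectation, at most $ns^2\epsilon'\log(|\mathcal G|+1)\le kh_0(\epsilon g+o(1))$ bits.
3. In the other unerased uses, each dead slot holds an edge meeting $H_1$ or $H_2$. These edges cost $O(k\log\Delta)$ bits in total.
4. The letters in $\mathcal U$ cost $|\mathcal U|h_0$ bits.

Together with (10), this gives
$$\frac{H(Y^n)}{kh_0}\le1-\mathbb Ee^{-\tau'}+\frac{\tau-\mathbb E\tau'}g+(g+2)\epsilon+o(1).$$
Along a sequence of codes with vanishing error, Fano's inequality shows that the left side has lower limit at least 1. For large $N$, and then large $k$, we obtain
$$\tau\ge\mathbb E\big[\tau'+ge^{-\tau'}\big]-g(g+3)\epsilon\ge1+\ln g-g(g+3)\epsilon,$$
because $x+ge^{-x}$ has minimum value $1+\ln g$. For small $\epsilon$, it follows that
$$R^*\le\frac\alpha{1+\ln g-g(g+3)\epsilon}.\tag{11}$$

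*The reduction.* Choose a rational $g>g_1$ with $g/(1+\ln g)<g_0$. Choose $\epsilon$ so that $1+\ln g-g(g+3)\epsilon>g/g_0$.

Given $\mathcal M$, compute the objects of Lemma 4, and a bound on $N$ beyond which all the error terms above are small enough. Properties (G1)–(G4) are decidable for a finite keyed graph. By Lemma 5, exhaustive search finds a suitable graph beyond that bound.

By (8), (9) and (11), the resulting instance has $R^*\ge g_1R_{\rm sep}$ if $\mathcal M$ halts, and $R^*\le g_0R_{\rm sep}$ otherwise. An algorithm distinguishing these cases would solve the halting problem. ∎

## VI. Concluding Remarks

The aim in [1] was to obtain the benefit of multi-letter coding through an expression that can be evaluated. Theorems 2 and 3 show how far this can go in the worst case. A gain $g$ over separation can always be certified down to $g/(1+\ln g)$, and no algorithm separates it from any larger value.

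The absence of a common part enters Theorem 2 only through the computability of $\bar R$. The bounds themselves hold whenever all $h_j$ and $R_{\rm sep}$ are positive. We make no claim that the algorithm is efficient. The threshold concerns the class of all sources and MACs, so it leaves room for exact solutions on particular channels. Our achievability argument uses the fact that one receiver decodes both sources, and it does not address the interference channel problem of [1].

## Appendix A: Computability of $\bar R$

Draw $L$ conditionally independent copies of $(S^m,X)$ given $(V^m,Q)$. Let $J_j^L(\gamma,V)$ be the mean of $\Lambda_j$ at the empirical pmf of the $L$ input pairs. That pmf is within $\sqrt{|\mathcal X_1||\mathcal X_2|/L}$ of the conditional law of $X$, in expected $\ell_1$ distance. Hence $J_j^L\to J_j$ at a computable rate, uniformly in $\gamma$ and $V$.

**Lemma 8.** *For every rational $\epsilon>0$ one can compute $m_0$ with the following property. For every feasible $R$, some kernel of degree $m_0$ satisfies (2) up to an additive $\epsilon$.*

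*Proof.* Let $\gamma$ have degree $m$ and satisfy (2). Fix a small $\delta>0$.

*The new kernel.* The kernel $\gamma'$ builds a pair of words of length $m$ from $m_0$ source letters, and feeds them to $\gamma$. Its time-sharing variable consists of $Q$ and an independent instruction for each of the $m$ positions.

- With probability $1-2\delta$, the instruction is a uniform address in $[m_0]$. Each encoder takes its own symbol at that address and passes it through a private correcting channel. For encoder $j$, this channel is a maximal coupling of the type of its $m_0$ symbols with the marginal $P_j$.
- With probability $\delta$ for each $j\in\{1,2\}$, the instruction is $j$ together with a symbol $z\sim P_j$. Encoder $j$ uses $z$. The other encoder samples privately from its conditional source law given $S_j=z$.

*The law of the copies.* Fix a genie $V$. Let $\sigma$ be the law of $L$ conditionally independent copies of $S$ given $V$. Let $\sigma_j$ be the corresponding law for the genie $S_j$.

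Condition on the $L\times m_0$ array of source copies for $\gamma'$. The $m$ columns fed to the copies of $\gamma$ are then i.i.d., with law
$$\hat\sigma^\delta=(1-2\delta)\hat\sigma+\delta\sigma_1+\delta\sigma_2.$$
Here $\hat\sigma$ is the empirical column law of the array, followed by the correcting channels. Each of its $2L$ single-symbol marginals is exactly $P_1$ or $P_2$, and
$$\mathbb E\|\hat\sigma-\sigma\|_1\le\sqrt{|\mathcal S|^L/m_0}+2L\sqrt{|\mathcal S|/m_0}.\tag{12}$$

Define $\sigma^\delta$ in the same way from $\sigma$. It is the column law for the genie $V^\delta$ that reports $V$, $S_1$ or $S_2$ with probabilities $1-2\delta,\delta,\delta$, and says which one it reports.

Given $Q$, the probability of any specified $2L$ channel inputs has the form
$$\Phi(\upsilon)=\mathbb E_{\upsilon^{\otimes m}}\prod_{r=1}^{2L}f_r,$$
where $\upsilon$ is the column law and $f_r\in[0,1]$ depends only on row $r$. We compare $\Phi(\hat\sigma^\delta)$ with $\Phi(\sigma^\delta)$ by a bound that does not depend on $m$.

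*Smoothing.* Under either law, the maximal correlation between one symbol and the rest of its column is at most
$$\varrho=\sqrt{1-\delta(1-\rho^2)}<1.$$
To see this, reveal the branch of the mixture. The symbol has the same marginal in every branch, and in one branch of weight $\delta$ its correlation with the rest is $\rho$.

Let $\tilde f_r$ be the average of $f_r$ when each symbol of its row is resampled with probability $\eta$. By Fact 1, replacing $f_r$ by $\tilde f_r$ changes $\Phi$ by at most
$$\sup_d\varrho^d(1-(1-\eta)^d)\le\frac\eta{1-\varrho}.$$
Writing $\operatorname{Var}_t$ for the variance in coordinate $t$, we also have
$$\sum_t\mathbb E\operatorname{Var}_t\tilde f_r\le\sup_dd(1-\eta)^{2d}\le1/\eta.$$

*Changing one column at a time.* With all columns except column $t$ fixed, write $\tilde f_r=a_r+d_r$. Here $a_r\in[0,1]$ is constant, and $d_r$ is a mean-zero function of one symbol with $|d_r|\le1$.

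Expand the product. Terms with at most one factor $d_r$ have the same mean under both column laws, because the single-symbol marginals agree. Every other term is bounded by
$$\max_r\|d_r\|_\infty^2\le\sum_r\operatorname{Var}(d_r)/p_{\min}.$$
In every hybrid of the two product laws, each row is i.i.d. with its source marginal. Summing over $t$ and adding the smoothing errors gives
$$|\Phi(\hat\sigma^\delta)-\Phi(\sigma^\delta)|\le\frac{4L\eta}{1-\varrho}+\frac{2L\,4^L}{\eta\,p_{\min}}\|\hat\sigma-\sigma\|_1.\tag{13}$$

*Choice of parameters.* Choose $\delta<1/2$ with $2\delta\log|\mathcal Y|\le\epsilon/2$. Then choose $L$, $\eta$ and $m_0$, in that order. By (12) and (13), they can be computed so that $|J_j(\gamma',V)-J_j(\gamma,V^\delta)|\le\epsilon/2$ for all $\gamma$, $V$ and $j$.

If $V$ has class $j$, concavity and (2) give
$$J_j(\gamma,V^\delta)\ge J_j(\gamma,(V^\delta,S_j))\ge(1-2\delta)RH(S|V).$$
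Since $RH(S)\le\log|\mathcal Y|$, the lemma follows. ∎

To compute $\bar R$, take $L$ with $|J_j^L-J_j|\le\epsilon$ and consider
$$F(R)=\sup_{\deg\gamma=m_0}\ \inf_{j,\ V\text{ of class }j}\big[J_j^L(\gamma,V)-RH(S|V)\big].$$
The bracket depends on $V$ only through $\sigma$ and $H(S|V)$. It depends on $\gamma$ only through the $Q$-average of its $L$-fold product transition matrix. Carathéodory's theorem therefore gives computable bounds on the alphabets of $V$ and $Q$. So $F(R)$ is a max-min of an explicit continuous function over products of simplices, and a grid search computes it.

If $R$ is feasible, then $F(R)\ge-2\epsilon$ by Lemma 8. If $F(R)\ge-3\epsilon$, then Lemma 1 gives
$$\bar R\ge R\Big(1-\frac{4\epsilon}{R_{\rm sep}\min_jh_j}\Big).$$
Testing a fine grid of rates in $[0,\log|\mathcal Y|/H(S)]$, with $\epsilon$ small, computes $\bar R$ to any precision. ∎

## Appendix B: Proof of Lemma 3

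Take the game of Fact 2, and discard questions that occur in no pair of $E$. Form a projection game as follows. The second player receives a uniform $e\in E$, and the first receives a uniform endpoint of $e$. The second player must give an accepted assignment to the endpoints of $e$, and the first must agree with it.

Suppose that $\mathcal M$ does not halt, and that a projective strategy with state $\phi$ wins this game with probability $1-\beta$. On each question pair it fails with probability at most $\beta'=2|E|\beta$. Let $A^v$ be the first player's PVM, and let $B^{e,v}$ be the second player's PVM for endpoint $v$ of $e$. Then
$$\sum_a\|(A^v_a-B_a^{e,v})\phi\|^2\le2\beta'.$$

For each $v$ choose an incident pair $e(v)$, and put $B^v=B^{e(v),v}$. The strategy $(A^u,B^v)$ for the original game disagrees on equal questions with probability at most $\beta'$.

For $e=(u,v)$, the families $(A^u_aB^v_b\phi)_{a,b}$ and $(A^u_aB^{e,v}_b\phi)_{a,b}$ are within $\sqrt{8\beta'}$ of each other in $\ell_2$. The second has squared norm at most $\beta'$ on rejected answers. The first therefore has squared norm at most $15\beta'$ there. Facts 2 and 3 give
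$$15\beta'+C_1|\mathcal V|^2(\beta')^{c_1}\ge1/2.$$
This is a computable positive lower bound on $\beta$. By Fact 4, we can compute $r$ such that the $r$-fold repetition has entangled value at most $\delta$ whenever $\mathcal M$ does not halt.

Let $\mathcal C,\mathcal E,\mu,A$ and $\pi_{ce}$ describe the repeated game, and let $B_e$ be the set of accepted answers of the second player. Put $s=4^{\ell_0r}$.

For (b), let $N^c_a$ be the matrix that is squared in the statement. Complete $(N^c_a)$ and $(M^e_b)$ arbitrarily to measurements, and use them on a maximally entangled state of local dimension $k$. This strategy wins with probability at least $\frac1k\mathbb E_c\sum_a\operatorname{tr}[(N^c_a)^2]$, which proves (b).

For (a), take $e=(u,v)\in E$ and use the projections $P^u_aP^v_b$ from Fact 2. They vanish on rejected answers, and their entries lie in $4^{-\ell_0}\mathbb Z$. They are block diagonal over the orbits of the permutations underlying the $U_{u,i}$ and $U_{v,i}$. These permutations are commuting involutions, so every orbit size divides $4^{\ell_0}$. After taking $4^{\ell_0}$ disjoint copies of $\Omega$, the orbits can be grouped into blocks of size exactly $4^{\ell_0}$. The $r$-fold tensor powers satisfy (a). ∎

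## Appendix C: Proof of Lemma 5

Include each pair independently with probability $\Delta/N$, and give each edge an independent key of law $\lambda$. We show that the four properties hold with probability tending to 1.

Property (G1) follows from Chernoff's bound.

For (G2) we use [20, Thm. 5.2]. A random graph on $n$ vertices with independent edges of probability at most $d/n$, where $d\ge\ln n$, has adjacency matrix within $O(\sqrt d)$ of its mean in operator norm, with probability at least $1-1/n$. The implied constant is universal. Apply this with $n=2N$ and $d=2\Delta$ to $\mathsf A$ and to each $\mathsf A_\kappa$.

The probability that (G3) fails is at most
$$\sum_{1\le v\le2\Delta^3}(2N)^v(v^2\Delta/N)^{3v/2}=o(1).$$

For (G4), fix $\sigma_1,\sigma_2$. Join each pair $(x,y)$ to its image, when the image is defined and different from $(x,y)$. This directed graph has out-degree at most one, so it has a proper 3-colouring.

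Fix a colour class, and expose all pairs outside it. The images of pairs in the class are then exposed. Unless (G1) has already failed, at most $N\cdot2\Delta\cdot N/\Delta^2$ pairs in the class have an edge as their image. The number of these that are themselves edges is binomial with mean at most $2N$. For large $N$, it exceeds $N\Delta^{3/4}$ with probability at most $2^{-N\Delta^{3/4}}$.

There are three classes and $(N+1)^{2N}$ pairs of partial maps. Since $\Delta^{3/4}/\log N\to\infty$, a union bound completes the proof. ∎

## Appendix D: Proof of Lemma 7

The argument is a first-level Fourier analysis, in the spirit of Friedgut, Kalai and Naor [25]. Take a small $\eta\le1/2$, put $\zeta=\eta^6$, and define
$$H_j=\{x:\Pr(f_j=x)\ge\zeta\},\qquad T_j=\{t:\Pr(f_j=S_j(t))\ge\zeta\},\qquad T=T_1\cup T_2.$$
Two of the events $\{f_j=S_j(t)\}$ overlap with probability at most $4/N$. Hence $|T_j|\le2/\zeta$ for large $N$.

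Call a value of $f_j$ *light* if its probability is at most $\Delta^{-3}$. Call it *medium* if it is neither light nor in $H_j$. If the conclusion of the lemma fails, then $(f_1,f_2)$ is an edge, and one of the following events, or its mirror image, occurs.

*Event 1: two letters in $T$ have equal first components.* Its probability is at most $4|T|^2/N$.

*Event 2: $f_1=S_1(t)$ for some $t\in T_1$, but $f_2\ne S_2(t)$.* By (G3), two vertices have at most six common neighbours. Given $S_2^k$, the symbol $S_1(t)$ is uniform on the neighbours of $S_2(t)$. So the probability of an edge in this event is at most $12|T_1|/\Delta$.

*Event 3: both values are medium.* There are at most $2\Delta^3$ medium vertices. By (G3), every subgraph on them has a vertex of degree at most 3. Their edges can therefore be oriented with out-degree at most 3, and are covered by six partial maps between the two sides. For such a map $\sigma$ from left to right, summing (1) over the medium values of $f_2$ gives $\Pr(f_2=\sigma(f_1))\le\zeta+\rho$. The other direction is the same. The total is at most $6(\zeta+\rho)$.

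*Event 4: $f_1$ is light and differs from $S_1(t)$ for every $t\in T_1$, and $f_2\notin H_2$.* Let $U\in\mathbb R^N$ be the basis vector indexed by $f_1$ when the conditions on $f_1$ hold, and zero otherwise. Define $U'$ in the same way from the condition on $f_2$. We must bound $\mathbb E\langle U,\mathsf AU'\rangle$.

*Reduction to the first level.* Put $\mathsf B=\mathsf A-(\Delta/N)\mathsf J$, and let $U_t=\mathbb E[U|S_1(t)]-\mathbb EU$. Define $U_t'$ similarly. The $\mathsf J$ term contributes at most $\Delta/N$. In the Hoeffding decomposition, the constant term contributes at most $\|\mathsf B\|\Delta^{-3/2}$, since $|\mathbb EU|^2\le\Delta^{-3}$. By Fact 1, the levels of order at least two contribute at most $\|\mathsf B\|\rho^2$. Thus
$$\mathbb E\langle U,\mathsf AU'\rangle\le\sum_t\mathbb E\langle U_t,\mathsf BU'_t\rangle+o(1).\tag{14}$$
Also $\sum_t\mathbb E|U_t|^2\le1$, and likewise for $U'$.

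*Removing small entries.* Write $U_t=U_t^++U_t^-$, where $U_t^+$ keeps the coordinates $x$ with $\mathbb E[U_x|S_1(t)]>\eta$. Fix $x$. Put $q=\mathbb EU_x\le\eta/2$ and $v=\sum_t\mathbb E(U^-_{t,x})^2\le q$.

The variable $Z=\sum_t(U^-_{t,x}-\mathbb EU^-_{t,x})$ is a sum of independent centred terms bounded by $2\eta$, with total variance at most $v$. Hence $\mathbb EZ^4\le3v^2+4\eta^2v$. Hölder's inequality gives
$$v=\mathbb E[U_xZ]\le q^{3/4}(3v^2+4\eta^2v)^{1/4},$$
so $v\le2\eta^{1/3}q$. Summing over $x$ yields $\sum_t\mathbb E|U_t^-|^2\le2\eta^{1/3}$. The same holds for $U'$, whose coordinates have means below $\zeta\le\eta/2$.

The terms of (14) are covariances, and $\rho\|\mathsf B\|\le2C^2$. By Cauchy–Schwarz, discarding the minus parts costs at most $6C^2\eta^{1/6}$.

The plus parts are nonnegative and have $\ell_1$ norm at most 1. Each has at most $1/\eta$ nonzero entries, all at least $\eta/2$. So $\beta_t=\Pr(U_t^+\ne0)$ and $\beta'_t=\Pr(U_t'^+\ne0)$ each sum to at most $4/\eta^2$. By nonnegativity, the remaining covariances sum to at most
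$$\sum_t\mathbb E\langle U_t^+,\mathsf AU_t'^+\rangle+\frac{4\Delta}{\eta^2N}.\tag{15}$$

*Letters with $\beta_t\le\eta^3$.* By (1), each term of (15) is at most $\beta_t\beta_t'+\rho\sqrt{\beta_t\beta_t'}$. These letters contribute at most $4\eta+o(1)$.

*The other letters.* There are at most $4/\eta^5$ of them. For each, the coordinate $x=S_1(t)$ of $U_t^+$ contributes at most $\Pr(U\ne0,\ f_1=S_1(t))$. This is zero if $t\in T_1$, and less than $\zeta$ otherwise.

List the other nonzero coordinates of $U_t^+$ by at most $1/\eta$ partial maps $\sigma_1$ of $S_1(t)$. These maps have no fixed points. List the nonzero coordinates of $U_t'^+$ by at most $1/\eta$ partial maps $\sigma_2$ of $S_2(t)$. Since
$$\eta\Pr(\sigma_1(S_1(t))=x)\le\mathbb EU_x\le\Delta^{-3},$$
every fibre of $\sigma_1$ has size at most $4N/(\eta\Delta^3)\le N/\Delta^2$. By (G4), each pair of maps contributes at most $6\Delta^{-1/4}$. These letters therefore contribute at most $4\zeta/\eta^5+o(1)=4\eta+o(1)$.

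An edge in Event 4 thus has probability at most $6C^2\eta^{1/6}+8\eta+o(1)$. Choosing $\eta$ small and then $N$ large makes the total over all the events at most $\epsilon'$. ∎
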